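\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\twg}{\widetilde{\mathfrak{g}}}
\newcommand{\twn}{\widetilde{\mathfrak{n}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hr}{\widehat\rho}
\newcommand{\sg}{(-1)^{p_\alpha}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\NO}[1]{{:}#1{:}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

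\title{\bf Determinant formula for twisted minimal W-algebras
via a rank inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof of the determinant formula for minimal W-algebras is
given. It covers the Neveu--Schwarz sector, the Ramond sector and every
twisting which leaves the Cartan subalgebra untwisted. The BRST homology
of a module is bounded by its rank over a polynomial ring in one
variable. This bound transfers the factors of the affine determinant to
the W-algebra together with their multiplicities. No singular vectors of
the W-algebra are constructed, and all types of roots are treated at once.
\end{abstract}

\tableofcontents


\section{Introduction}

Minimal W-algebras are the quantum hamiltonian reductions of affine
superalgebras with respect to a highest root. They are generated by a
Virasoro field and fields of dimensions $1$ and $3/2$. The Virasoro
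algebra, the $N=1,2,4$ superconformal algebras and the
Bershadsky--Polyakov algebra belong to this family. The determinant of
the contravariant form on a Verma module is the starting point for
questions of reducibility and unitarity.

The reduction for half-integer gradations was constructed by Kac, Roan
and Wakimoto \cite{KRW}. The determinant formula is due to Kac and
Wakimoto \cite{KW1} in the untwisted case, and to Kac and Wakimoto
\cite{KW2} and Noyvert \cite{N} in the twisted case. These derivations
start from the singular vectors of affine Verma modules. In \cite{KW1}
it is first proved that the reduction of a Verma module is concentrated
in charge zero and is again a Verma module. In \cite{N} one determines
which affine singular vectors become BRST exact. Any such argument has to
show that the singular vectors survive the reduction, and then has to
find the size of the submodules they generate. The answer depends on the
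type of the root. Exactness of the reduction would help here. It is a
substantial theorem of Arakawa \cite{A} in the untwisted case, and its
Ramond analogue is stated as a conjecture in \cite{KMP1,KMP2}.

We replace this part of the theory by one inequality. Let $e_0$ be the
mode of the highest root current which the constraint sets equal to $1$.
We show that the character of the BRST homology of a module $E$ satisfies
\begin{equation}\label{intro}
 \operatorname{ch} H(E)\le \rk E/\rk V .
\end{equation}
Here $\rk$ is the generating function of ranks over $\CC[e_0]$, and $V$
is the Verma module of a small solvable subalgebra of the loop algebra.
Applied to an affine Verma module over $\CC[\zeta]/(\zeta^N)$ modulo its
radical, (\ref{intro}) bounds from below the order of the W-algebra
determinant along any hyperplane. A scaling limit shows that the
determinant is non-zero and gives its degree. These two facts force the
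formula.

The tools have classical sources. The triangular decomposition is the one
of \cite{KW2}. Deforming the highest weight is Jantzen's idea \cite{J},
and the scaling limit is a form of Shapovalov's leading term argument
\cite{Sh}. The computation of $H(V)$ is modelled on the no-ghost theorem
\cite{GT,KO}. Other related work is described in
Section~\ref{Discussion}.

Sections~\ref{Gradation} and \ref{Ingredients} fix the notation.
Inequality (\ref{intro}) is proved in Section~\ref{Reduction}. In
Section~\ref{Minimal} we define the determinant, and in
Section~\ref{Determinant} we state and prove the formula.
Section~\ref{Examples} has two examples and Section~\ref{Discussion}
compares the result with \cite{N}. The appendix contains the normal
ordering computations and, for completeness, the classical proof of the
affine determinant formula in the twisted setting.

We write $\NN$ for the positive integers and $\doteq$ for equality up to
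a non-zero constant factor. All brackets are superbrackets.


\section{Minimal gradation and twisting}
\label{Gradation}

Let $\fg$ be a simple finite dimensional Lie superalgebra with a
non-degenerate even supersymmetric invariant form $(.|.)$ and a minimal
gradation
\[
 \fg=\CC f\oplus\fg_{-1/2}\oplus\fg_0\oplus\fg_{1/2}\oplus\CC e
\]
by the eigenvalues of $\operatorname{ad}x$, where $e,x,f$ span an even
$sl(2)$. Such $\fg$ are listed in \cite{KRW}; they are simple Lie algebras
or basic classical Lie superalgebras. It is convenient to scale $e$ so
that $(f|e)=-1$.

Let $\fh\ni x$ be a Cartan subalgebra, identified with $\fh^*$, and let
$r=\dim\fh$. The root of $e$ is $\theta=2x$, with $(\theta|\theta)=2$.
The sign $\natural$ denotes the orthogonal complement of $x$ in $\fh$ or
$\fg_0$, and also the projection onto it. Thus
$\al=\al^\natural+\al(x)\theta$. The Casimir operator acts on $\fg$ by
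$2h^\vee$. The level is denoted by $k$, and
\[
 \kappa=k+h^\vee .
\]

Roots are always listed with multiplicity. So the root system $\Delta$
labels a basis of root vectors $u_\al$, of parities $p_\al$, with
$u_\theta=e$. We choose it so that the dual vectors $u^\al$, defined by
$(u_\al|u^\beta)=\delta_\al^\beta$, are proportional to $u_{-\al}$. Fix
$h_\circ\in\fh^\natural$ such that $\al(h_\circ)$ is real for all roots
and is non-zero when $\al^\natural\ne0$. Put
\[
\begin{gathered}
 \Delta_j=\{\al\mid\al(x)=j\},\qquad
 \Delta_j^+=\{\al\in\Delta_j\mid\al(h_\circ)>0\},\\
 \Delta_>=\Delta_{1/2}\cup\{\theta\},\qquad
 \Delta_+=\Delta_0^+\cup\Delta_> .
\end{gathered}
\]

A \emph{twisting} is an $\mathbb{R}/\ZZ$-gradation $\e$ of $\fg$,
compatible with the form, in which $\fh$, $e$ and $f$ have degree zero.
We take the $u_\al$ homogeneous and represent their twistings by numbers
$\e_\al$, with $0\le\e_\al<1$ and $\e_{-\al}=-\e_\al$ for
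$\al\in\Delta_+$. The Neveu--Schwarz (NS) sector is $\e=0$, and the Ramond
sector is $\e_\al\equiv\al(x)$ modulo $\ZZ$. We speak of the \emph{special
case} when $\theta/2$ is a root and $\e_{\theta/2}=1/2$.

For $\al\in\Delta_{1/2}$ let $\varkappa_\al=1$ if $\e_\al>1/2$, or if
$\e_\al=1/2$ and $\al\in\Delta_{1/2}^+$. Let $\varkappa_\al=0$ for all
other $\al\in\Delta_+$.


\section{Ingredients}
\label{Ingredients}

\subsection{Twisted loop algebra}

The twisted loop algebra $\twg$ is spanned by a central element $K$ and
the elements $ut^l$, $l\in\e(u)+\ZZ$, with
\[
 [ut^l,vt^{l'}]=[u,v]t^{l+l'}+l\,\delta_{l+l',0}\,(u|v)K .
\]
Its roots are the pairs $(\al,l)$, $l\in\e_\al+\ZZ$, and the pairs
$(0,l)$, $l\in\ZZ\setminus\{0\}$, the latter taken $r$ times. They
generate a group $Q$. For $\gamma=(\al,l)\in Q$ and
$\hl=(\lambda,k)\in\fh^*\times\CC$ we put
$(\hl|\gamma)=(\lambda|\al)+kl$ and $(\gamma|\gamma)=(\al|\al)$.

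Let $y\in\fh$ be such that $l+\al(y)$ is real and non-zero for every root
$(\al,l)$. The sign of this number defines the set $\widehat\Delta_+$ of
positive roots, the monoid $Q_+$ which they generate, and the subalgebras
$\twn^\pm$. Let $s_\al$ be the least $l$ with
$(\al,l)\in\widehat\Delta_+$, so that $s_{-\al}=1-s_\al$. Define
\begin{equation}\label{rho}
 \rho_s=\frac12\sum_{\al\in\Delta_+}\sg(1-2s_\al)\al,\qquad
 \sigma_s=\sum_{\al\in\Delta_+}\sg s_\al(1-s_\al),
\end{equation}
and $\hr=(\rho_s,h^\vee)$.

The Verma module $M=M(\hl)=U(\twn^-)\ket{\hl}$ is graded by $Q_+$, a root
vector of root $-a$ having \emph{degree} $a$. Put
$P(\gamma)=\dim M_\gamma$. Apply the PBW monomials of $U(\twn^+)$ of total
root $\gamma$ to the PBW basis of $M_\gamma$. The coefficients of
$\ket{\hl}$ form the Gram matrix in degree $\gamma$. Its determinant is
given by the formula of Kac and Kazhdan \cite{KK,K1} (see also \cite{GK}):
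\begin{equation}\label{affine}
 {\det}^{\mathrm{aff}}_\gamma(\hl)\doteq
 \prod_{a\in\widehat\Delta_+}\prod_{n\in\NN}
 \varphi_{a,n}^{\;q(a,n)P(\gamma-na)},\qquad
 \varphi_{a,n}=(\hl+\hr|a)-\frac n2(a|a),
\end{equation}
where $q(a,n)=(-1)^{p_a(n+1)}$. The usual proof works for every twisting
and every $y$; it is recalled in Appendix~\ref{AppAffine}.

We shall need the behaviour of $M$ for large highest weights. Identify all
Verma modules with the supersymmetric algebra $S(\twn^-)$ by a PBW basis.
Let $T$ multiply the monomials of length $j$ by $\tau^j$. For an operator
$A$ on $M(\tau^2\hl)$ we write $A\approx\tau^i\bar A$ if
$\tau^{-i}\,TAT^{-1}$ tends to $\bar A$ on each vector as $\tau\to\infty$.

\begin{lemma}\label{scaling}
We have $K\approx\tau^2k$ and $w\approx\tau^2\lambda(w)$ for $w\in\fh$. A
root vector $A\in\twg$ satisfies $A\approx\tau\bar A$, where $\bar A$ is
multiplication by $A$ if $A\in\twn^-$, and is a derivation with constant
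coefficients if $A\in\twn^+$. The only non-zero brackets of these free
oscillators are $[\bar A,\bar A']=(u|u')(\hl|a)$ for $A=ut^l$ and
$A'=u't^{-l}$ of opposite roots $a$ and $-a$.
\end{lemma}

\begin{proof}
The first claim is clear. Apply $A$ to a monomial of length $j$. If
$A\in\twn^-$, we get the product in $S(\twn^-)$ and terms of length at most
$j$, all independent of $\hl$. If $A\in\twn^+$, we get terms of length at
most $j$ independent of $\hl$, and terms of length at most $j-1$ linear in
$\hl$. Only the linear terms of length exactly $j-1$ survive in the limit.
They come from a single bracket of $A$ with a factor of the opposite root.
\end{proof}

\subsection{Weights and the choice of positive roots}

In the reduction a current $u\in\fg_j$ has dimension $1-j$. We label its
modes accordingly: $u_n=ut^{n-j}$. In particular $e_0=et^{-1}$.

The $n$-th mode of a field of $\fh^\natural$-weight $\beta$ is said to have
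\emph{weight} $(\beta,n)$. For a root vector of $\twg$ the weight is
\[
 \pi(\al,l)=(\al^\natural,\,l+\al(x)).
\]
The kernel of $\pi$ on $Q$ lies in $\frac12\ZZ a_0$, where
$a_0=(-\theta,1)$ is the degree of $e_0$. A weight $(\beta,n)$ is
\emph{positive} if $n>0$, or if $n=0$ and $\beta(h_\circ)>0$. Fix a small
$\delta>0$ and define the \emph{height}
$\hgt(\beta,n)=n+\delta\beta(h_\circ)$. Modes of positive weight have
positive height, and only finitely many of them lie below a given height.

Outside the appendix we use the positive roots defined by
$y_1=x+\delta h_\circ-\delta^2x$. Then $\twn^-$ is spanned by the modes of
negative weight, by $e_0$ and, in the special case, by $u_{\theta/2,0}$.
For this choice
\begin{equation}\label{s}
 s_\al=\e_\al-\varkappa_\al,\qquad \al\in\Delta_+ .
\end{equation}

A vector of degree $\gamma$ is said to have \emph{depth} $\pi(\gamma)$. We
write $E[\eta]$ for the part of depth $\eta$ of a graded module $E$. The
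operator $e_0$ preserves depth. By the PBW theorem each $M[\eta]$ is a free
$\CC[e_0]$-module of finite rank.

\subsection{Superghosts and neutral superfermions}

For $\al\in\Delta_>$ there are ghosts $c_\al$, $b^\al$ of parity $p_\al+1$
and dimensions $1-\al(x)$, $\al(x)$. For $\al\in\Delta_{1/2}$ there is a
neutral superfermion $\psi_\al$ of parity $p_\al$ and dimension $1/2$. The
modes $c_{\al,n}$ and $\psi_{\al,n}$ have the same range of $n$ and the
same weight as $u_{\al,n}$, while $b^\al_{-n}$ has the opposite weight.
The non-zero brackets are
\[
 [c_{\al,m},b^\beta_n]=\delta_\al^\beta\,\delta_{m+n,0},\qquad
 [\psi_{\al,m},\psi_{\beta,n}]=\langle u_\al,u_\beta\rangle\,\delta_{m+n,0},
\]
where $\langle u,v\rangle=(f|[u,v])$ is non-degenerate on $\fg_{1/2}$. The
dual fields $\psi^\al$ are defined by
$[\psi_{\al,m},\psi^\beta_n]=\delta_\al^\beta\delta_{m+n,0}$.

Let $F$ be the Fock module with vacuum $\ket0$ killed by all modes of
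positive weight and by the modes of weight zero of the $b^\al$. In the
special case we also take $\ket0$ to be an eigenvector of
$\psi_{\theta/2,0}$. Then $F$ has no parity gradation. This is harmless,
because the sign rule for $E\otimes F$ uses only the parities of operators
and of vectors of $E$. The module $F$ is graded by depth, with $\ket0$ in
depth zero.


\section{Quantum reduction}
\label{Reduction}

\subsection{Homology complex}

The complex of a module $E$ is $\cC(E)=E\otimes F$. For a minimal gradation
the differential of \cite{KRW} reads
\begin{equation}\label{d}
 d_0=\sum_n(e_n-\delta_{n,0})\,b^\theta_{-n}
 +\sum_{\al\in\Delta_{1/2}}\sum_n\big(\sg u_{\al,n}+\psi_{\al,n}\big)b^\al_{-n}
 +\sum_n c_{\theta,n}B_{-n},
\end{equation}
where $B$ is an even quadratic expression in the $b^\al$,
$\al\in\Delta_{1/2}$. It satisfies $d_0^2=0$ and preserves depth. We write
$H(E)$ for the total homology, all ghost charges included. From (\ref{d})
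we see that $e_0$ commutes with $d_0$ and that
\begin{equation}\label{homotopy}
 [d_0,c_{\theta,0}]=e_0-1 .
\end{equation}

Let $\fa\subset\twg$ be the subalgebra spanned by $K$, the $x_n$ with
$n\ne0$, and all modes of $e$ and of $\fg_{1/2}$. Its non-zero brackets are
\begin{equation}\label{a}
\begin{gathered}
{}[x_m,e_n]=e_{m+n},\qquad [u_m,v_n]=-\langle u,v\rangle\,e_{m+n},\\
 [x_m,u_n]=\tfrac12u_{m+n},\qquad [x_m,x_{-m}]=\tfrac m2K,
\end{gathered}
\end{equation}
where $u,v\in\fg_{1/2}$. The complex $\cC(E)$ depends only on the action
of $\fa$. Let
\[
 V=U(\fa\cap\twn^-)\ket{\hl}\subset M(\hl).
\]
This is the Verma module of $\fa$ of level $k$. It does not depend on
$\lambda$, and $V[0]=M[0]$. The vector $\Omega=\ket{\hl}\otimes\ket0$ is a
cycle, since every term of (\ref{d}) is a product of supercommuting
operators one of which kills it.

\begin{lemma}\label{V}
{\rm(a)} The operator $e_0$ is locally nilpotent on the quotient of $V$ by
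any non-zero graded submodule.

{\rm(b)} The space $H(V)$ is one-dimensional and is spanned by the class
of $\Omega$.
\end{lemma}

\begin{proof}
For $n\ne0$ give \emph{index} $+1$ to $e_n$ and $c_{\theta,n}$, and index
$-1$ to $x_n$ and $b^\theta_n$. All other modes and $K$ have index $0$. In
(\ref{a}) the right hand side always has larger index than the left hand
side, except in
\begin{equation}\label{heis}
 [x_n,e_{-n}]=e_0,\qquad [u_n,v_{-n}]=-\langle u,v\rangle\,e_0,
\end{equation}
where the indices agree. Take a PBW basis of $V$ with the powers of $e_0$
on the left. Then a mode $A\in\fa$ acts as $A^\circ$ plus terms of higher
index, where $A^\circ$ is computed by keeping only the brackets
(\ref{heis}). These are Heisenberg relations. In particular, the $A^\circ$
of positive weight span the operators $e_0\,\partial/\partial A'$, where
$A'$ runs over the PBW variables of negative weight.

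(a) In a non-zero graded submodule take a non-zero homogeneous vector whose
depth has least height. It is killed by all $A$ of positive weight. Its
component of lowest index is then killed by all the
$e_0\,\partial/\partial A'$, so the depth is zero. The vector is therefore
a multiple of $e_0^j\ket{\hl}$ or of $e_0^ju_{\theta/2,0}\ket{\hl}$. In
both cases the submodule contains $e_0^{j+1}\ket{\hl}$. Since
$(\operatorname{ad}e_0)^2=0$ on $\fa$, the claim follows.

(b) Write $F=F'\oplus c_{\theta,0}F'$ with $F'=\ker b^\theta_0$. The
subspace $c_{\theta,0}\,\cC(V)+(e_0-1)\cC(V)$ is a subcomplex, by
(\ref{homotopy}). As $e_0-1$ is injective on $V$, the map $d_0$ sends
$c_{\theta,0}\,\cC(V)$ isomorphically onto a complement of
$c_{\theta,0}\,\cC(V)$ in this subcomplex. So the subcomplex is acyclic,
and we may pass to the quotient
\[
 \cC'=V/(e_0-1)V\otimes F' .
\]
It is finite dimensional in each depth. Put
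\[
 \chi^\pm_{\al,n}=\sg u^\circ_{\al,n}\pm\psi_{\al,n}\quad(\al\in\Delta_{1/2}),
 \qquad
 \chi^+_{\theta,n}=e^\circ_n,\quad\chi^-_{\theta,n}=x^\circ_n\quad(n\ne0).
\]
The differential of $\cC'$ is $d^\circ=\sum\chi^+_{\al,n}b^\al_{-n}$ plus
terms which raise the index. Hence in each depth its rank is at least that
of $d^\circ$, and its homology is at most as large. In depth zero the two
differentials coincide. It is therefore enough to prove (b) for $d^\circ$.

By (\ref{heis}) with $e_0=1$, the $\chi^+$ supercommute with each other, so
do the $\chi^-$, and the bracket pairs the two families non-degenerately.
Suppose first that we are not in the special case. Then $\cC'$ is freely
generated from $\Omega$ by the supercommuting modes $c,\chi^+,\chi^-,b$ of
negative weight. The bracket with $d^\circ$ maps the span of these $c$
isomorphically onto that of the $\chi^+$, and the span of the $\chi^-$
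isomorphically onto that of the $b$. So $(\cC',d^\circ)$ is a Koszul
complex, with homology $\CC\Omega$.

In the special case the odd operators $\chi^\pm_0=\chi^\pm_{\theta/2,0}$
act irreducibly on the plane spanned by $\Omega$ and
$u_{\theta/2,0}\Omega$. The same description then holds with generating
vector $\chi^-_0\Omega$ and one more pair of generators, $c_{\theta/2,0}$
and $\chi^+_0$. The homology is again one-dimensional. The boundaries in
this plane are killed by $\chi_0^+$ and $\Omega$ is not, so the class of
$\Omega$ is non-zero.
\end{proof}

By (b) we can fix a linear functional $\xi$ on $\cC(V)[0]=\cC(M)[0]$ with
\begin{equation}\label{xi}
 \xi(\Omega)=1,\qquad \xi\circ d_0=0 .
\end{equation}
The complex $\cC(M)[0]$ does not depend on $\hl$, and we use the same $\xi$
for all $\hl$.

\subsection{The rank inequality}

A $Q_+$-graded $\fa$-module $E$ is of \emph{finite type} if every $E[\eta]$
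is finitely generated over $\CC[e_0]$. For such a module put
\[
 \rk E=\sum_\eta\rank_{\CC[e_0]}E[\eta]\;\ex^{-\eta}.
\]
The series $\rk V$ has non-zero constant term, so it is invertible.

\begin{proposition}\label{rank}
If $E$ is of finite type, then $\dim H(E)[\eta]$ is at most the coefficient
of $\ex^{-\eta}$ in $\rk E/\rk V$.
\end{proposition}

\begin{proof}
In a short exact sequence the dimension of the homology is subadditive and
the rank is additive. Take a homogeneous eigenvector of $K$ in $E$ whose
depth has least height. It generates a graded quotient of $V$, with shifted
degrees. Divide by this submodule and repeat. The sum of the $E[\eta']$
with $\hgt\eta'\le\hgt\eta$ is a noetherian $\CC[e_0]$-module, so it is
exhausted after finitely many steps. What remains contributes to neither
side.

We may thus assume that $E$ is a graded quotient of $V$. If $E=V$, use
Lemma~\ref{V}(b). Otherwise $e_0$ is locally nilpotent by
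Lemma~\ref{V}(a). Then $\rk E=0$. Moreover $e_0-1$ is invertible, so
$H(E)=0$ by (\ref{homotopy}).
\end{proof}


\section{Minimal W-algebras}
\label{Minimal}

\subsection{Structure}

The algebra $W_k(\fg,x)$ is the homology of the untwisted complex of the
affine vacuum module. For $\kappa\ne0$ it is strongly and freely generated
by the classes of $d_0$-closed fields $J^{\{v\}}$ ($v\in\fg_0^\natural$),
$G^{\{v\}}$ ($v\in\fg_{-1/2}$) and $L$, of dimensions $1$, $3/2$ and $2$
\cite[Theorems 2.1, 4.1, 5.1]{KW1}. These fields have the form
\begin{equation}\label{generators}
\begin{aligned}
 J^{\{v\}}&=v+\cdots,\\
 G^{\{v\}}&=v+\sum_{\al\in\Delta_{1/2}}
   \big([v,u_\al]\,\psi^\al-k(v|u_\al)\,\partial\psi^\al\big)+\cdots,\\
 \kappa L&=S+\kappa\,\partial x+\kappa\,(L^{\mathrm{ch}}+L^{\mathrm{ne}}),
 \qquad S=\frac12\sum_i(-1)^{p_i}\NO{u_iu^i}.
\end{aligned}
\end{equation}
Here $\{u_i\}$, $\{u^i\}$ are dual bases of $\fg$. The omitted terms,
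$L^{\mathrm{ch}}$ and $L^{\mathrm{ne}}$ involve only $b,c,\psi$ and do not
depend on $k$.

The modes of the fields (\ref{generators}) act on $\cC(M(\hl))$ with
coefficients polynomial in $\hl$, and they supercommute with $d_0$. For
$\kappa\ne0$ they make $H(M(\hl))$ a twisted $W_k(\fg,x)$-module.

\subsection{Representation theory}

The Verma module of the W-algebra is the universal module generated by a
vector $\ket{\Lambda,h}$ which is killed by the modes of positive weight,
and on which $L_0=h$ and $J_0^{\{w\}}=\Lambda(w)$ for $w\in\fh^\natural$.
In the special case we follow \cite{N} and require it to be an eigenvector
of the zero mode of $G^{\{u_{-\theta/2}\}}$. The eigenvalue is determined
by $(k,\Lambda,h)$ up to sign. The two signs are exchanged by the parity
automorphism, so they give the same determinant.

Let $X^-_I$ be the ordered monomials of weight $-\eta$ in the modes of
negative weight of the fields (\ref{generators}), odd modes not being
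repeated. Their number is the partition function $P_W(\eta)$. Let $X^+_I$
be the corresponding monomials of weight $\eta$ in the modes of positive
weight, written in the reverse order. The coefficients of $\ket{\Lambda,h}$
in $X_I^+X^-_{I'}\ket{\Lambda,h}$ form the Gram matrix of the contravariant
form. We call its determinant $D_\eta$.

Let $n_J,n_G,n_L$ be the total numbers of factors $J,G,\kappa L$ in all the
$X^-_I$. With the generators normalized as $J$, $\kappa^{-1/2}G$, $L$, the
determinant becomes
\begin{equation}\label{normalization}
 {\det}_\eta(k,\Lambda,h)=\kappa^{-n_G-2n_L}D_\eta .
\end{equation}
This is the normalization in which the formula will be stated.

We need two counting facts. First, a mode of weight $-\beta$ and parity $p$
occurs in all the $X^-_I$ together
\begin{equation}\label{count}
 \sum_{n\in\NN}(-1)^{p(n+1)}P_W(\eta-n\beta)
\end{equation}
times. Indeed, its generating function is that of $P_W$ multiplied by
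$\ex^{-\beta}/(1-(-1)^p\ex^{-\beta})$. Second, the modes of negative weight
of $\fg_0^\natural\oplus\fg_{-1/2}\oplus\CC f$ span a complement of
$\fa\cap\twn^-$ in $\twn^-$. They have the same weights and parities as the
modes of negative weight of $J,G,L$. Hence
\begin{equation}\label{ratio}
 \rk M/\rk V=\sum_\eta P_W(\eta)\,\ex^{-\eta}.
\end{equation}

For $\kappa\ne0$ the class of $\Omega$ is a highest weight vector of
$H(M(\hl))$, and it spans the part of depth zero. For its weight
$(\Lambda,h)$ we therefore have
\begin{equation}\label{gram}
 D_\eta=\det\big(\xi(X^+_IX^-_{I'}\Omega)\big)_{I,I'} .
\end{equation}
The right hand side is a polynomial $D_\eta(\hl)$, defined for all $\hl$.

It remains to relate $(\Lambda,h)$ to $\hl$. Let $\widetilde\rho$ and
$\widetilde\sigma$ be given by (\ref{rho}) with $\e_\al$ in place of
$s_\al$, and put
\begin{align}
 \mu&=\Lambda+\widetilde\rho^{\,\natural}
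   +\frac12\sum_{\al\in\Delta_{1/2}}\sg(\e_\al+\varkappa_\al)\al^\natural,
   \label{mu}\\
 \Gamma&=-(\widetilde\rho-\kappa x|\widetilde\rho-\kappa x)+k\widetilde\sigma
   +\kappa\sum_{\al\in\Delta_{1/2}}\sg
    \big(\e_\al^2-\tfrac12(\e_\al-\varkappa_\al)^2\big).\label{Gamma}
\end{align}
Evaluation of the zero modes on $\Omega$ (Appendices~\ref{AppZero} and
\ref{AppChange}) gives
\begin{equation}\label{weights}
 \mu=(\lambda+\rho_s)^\natural,\qquad
 2\kappa h=(\mu|\mu)+\tfrac12\nu^2+\Gamma,\qquad
 \text{where }\nu=(\lambda+\rho_s|\theta)-\kappa .
\end{equation}
In particular, every $(\Lambda,h)$ comes from some $\lambda$.


\section{Determinant formula for minimal W-algebras}
\label{Determinant}

\subsection{General twisted sector}

Put $\ell^{\,\al}_{n,m}=(\mu|\al)+m\kappa-\frac n2(\al|\al)$ and
\[
 \cN^{\,\al}_{n,m}=
 \begin{cases}
 \ell^{\,\al}_{n,m},&\al\in\Delta_0,\\[4pt]
 \displaystyle h-\frac1{2\kappa}\Big((\mu|\mu)+\Gamma
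   +\frac{2\,(\ell^{\,\al}_{n,m})^2}{(\al|\theta)^2}\Big),&\al\in\Delta_> .
 \end{cases}
\]

\begin{theorem}[\cite{KW1,KW2,N}]\label{main}
For every minimal gradation and every twisting, and for $k\ne-h^\vee$,
\begin{equation}\label{formula}
\begin{aligned}
 {\det}_\eta(k,\Lambda,h)\doteq{}&
 \kappa^{(r-1)\sum_{m,n\in\NN}P_W(\eta-(0,mn))}\\
 &\times\prod_{\al,\,m}\ \prod_{n\in\NN}
 \big(\cN^{\,\al}_{n,m}\big)^{q(\al,n)P_W(\eta-n(\al^\natural,m))}.
\end{aligned}
\end{equation}
The first product runs over $\al\in\Delta_0\cup\Delta_>$ and
$m\in\e_\al+\al(x)+\ZZ$ such that the weight $(\al^\natural,m)$ is
positive. The omitted constant does not depend on $k,\Lambda,h$.
\end{theorem}

Some exponents are negative, so (\ref{formula}) is an identity of rational
functions. It includes the statement that the denominators cancel.

\subsection{NS and Ramond sectors}

Let $\rho_j=\frac12\sum_{\al\in\Delta_j^+}\sg\al$ for $j=0,1/2$, and recall
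that $\operatorname{sdim}\fg_{1/2}=2h^\vee-4$. In the NS sector
$\widetilde\rho=\rho_0+(h^\vee-1)x$, and in the Ramond sector
$\widetilde\rho=\rho_0+x$. So (\ref{mu}) and (\ref{Gamma}) become
\[
\begin{array}{lll}
 \text{NS:}&\mu=\Lambda+\rho_0,&
   \Gamma=-(\rho_0|\rho_0)-\frac12(k+1)^2,\\[4pt]
 \text{Ramond:}&\mu=\Lambda+\rho_0+\rho_{1/2}^\natural,\quad&
   \Gamma=-(\rho_0|\rho_0)-\frac12(k+1)^2-\frac14\kappa(h^\vee-2).
\end{array}
\]

\subsection{Derivation of the determinant formula}

We prove that
\begin{equation}\label{key}
 D_\eta(\hl)\doteq\Pi_\eta(\hl):=
 \prod_{\substack{a\in\widehat\Delta_+\\ \pi(a)\ne0}}\ \prod_{n\in\NN}
 \varphi_{a,n}^{\;q(a,n)P_W(\eta-n\pi(a))},
\end{equation}
and then change variables. The product has finitely many non-trivial
factors.

\medskip\noindent
\emph{Step 1: $D_\eta\ne0$ and $\deg D_\eta=\deg\Pi_\eta$.}
Replace $\hl$ by $\tau^2\hl$ and insert Lemma~\ref{scaling} into
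(\ref{generators}), letting $T$ act trivially on $F$. For modes of non-zero
weight we get
\[
\begin{gathered}
 J^{\{v\}}_n\approx\tau\,\bar v_n,\qquad
 G^{\{u^\al\}}_n\approx\pm\tau^2\big(k(n+\tfrac12)-(\lambda|\al)\big)\psi^\al_n,\\
 (\kappa L)_n\approx\tau^3\big(\bar\lambda_n-(n+1)k\,\bar x_n\big),
\end{gathered}
\]
where $\lambda$ is regarded as an element of $\fh$. (The only terms of
$S_n$ of order $\tau^3$ are those containing a Cartan zero mode.)

Let $\hl$ be generic. In each non-zero weight these limits form a basis of
the span of the oscillators $\bar v_n$ ($v\in\fg_0$) and $\psi^\al_n$ of
that weight. The bracket pairs the spans of opposite weights
non-degenerately. Divide each row and each column of the matrix
(\ref{gram}) by the power of $\tau$ carried by its monomial. The result
tends to the Gram matrix of a Fock space in monomial bases, which is
non-degenerate. Hence $D_\eta(\tau^2\hl)$ grows exactly as
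$\tau^{2(n_J+2n_G+3n_L)}$. So $D_\eta\ne0$ and
\[
 \deg D_\eta=n_J+2n_G+3n_L .
\]

Now decompose $\fg$ into $sl(2)$ singlets, doublets and one triplet. This
assigns to each mode of positive weight of $J$, $G$ and $L$ respectively
one, two and three roots $a$ of the same weight and parity. Every positive
root with $\pi(a)\ne0$ is used once. By (\ref{count}),
$\deg\Pi_\eta=n_J+2n_G+3n_L$ as well.

\medskip\noindent
\emph{Step 2: $D_\eta/\Pi_\eta$ is a polynomial.}
Let $Y$ be the zero hyperplane of a factor in (\ref{key}). We must show
that $\ord_YD_\eta\ge\ord_Y\Pi_\eta$. Let $Z$ be the set of all pairs
$(a,n)\in\widehat\Delta_+\times\NN$ such that $\varphi_{a,n}$ vanishes on
$Y$. The roots occurring in $Z$ are proportional, so all of them have
$\pi(a)\ne0$.

Choose a point $\hl\in Y$ at which no other $\varphi_{a,n}$ vanishes, and
which lies on no other component of the zero set of $D_\eta$. Choose a line
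$\hl+\zeta\hl'$ transversal to $Y$. On this line $D_\eta$ has order
$\ord_YD_\eta$ at $\zeta=0$. By (\ref{affine}),
${\det}^{\mathrm{aff}}_\gamma$ has order
\[
 o(\gamma)=\sum_{(a,n)\in Z}q(a,n)\,P(\gamma-na).
\]
These numbers are bounded in the range $\hgt\pi(\gamma)\le\hgt\eta$.
Indeed, only finitely many pairs contribute there, and
$P(\gamma')\le\rank M[\pi(\gamma')]$ for all $\gamma'$. Let $N\in\NN$
exceed this bound, and put $R=\CC[\zeta]/(\zeta^N)$.

We use the following consequence of the Smith normal form. Suppose that a
$p\times p$ matrix over $\CC[\zeta]$ has a determinant of order $o$ at
$\zeta=0$. Then its image in $R^p$ satisfies
\begin{equation}\label{smith}
 \dim_\CC(\text{image})\ge Np-o,\qquad\text{with equality if }N\ge o .
\end{equation}

Let $M_R$ be the Verma module of $\twg$ over $R$ with highest weight
$\hl+\zeta\hl'$. Let $E$ be its quotient by the largest graded submodule
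which vanishes in degree $0$. Then $E$ is of finite type, and $E_\gamma$ is
isomorphic to the image of the affine Gram matrix over $R$. By
(\ref{smith}),
\begin{equation}\label{dimE}
 \dim E_\gamma=NP(\gamma)-\sum_{(a,n)\in Z}q(a,n)\,P(\gamma-na)
 \qquad\text{if }\hgt\pi(\gamma)\le\hgt\eta .
\end{equation}
For any module of finite type, the rank in depth $\pi(\gamma)$ is the sum
of the dimensions in degrees $\gamma+ja_0$ and $\gamma+(j+\frac12)a_0$,
for large $j$. We apply this to $E$ and to $M$. Then (\ref{dimE}) says
that, up to height $\hgt\eta$,
\[
 \rk E=\Big(N-\sum_{(a,n)\in Z}q(a,n)\,\ex^{-n\pi(a)}\Big)\rk M .
\]
Proposition~\ref{rank} and (\ref{ratio}) now give
\begin{equation}\label{upper}
 \dim H(E)[\eta]\le NP_W(\eta)-\ord_Y\Pi_\eta .
\end{equation}

On the other hand, $o(\gamma)=0$ when $\pi(\gamma)=0$. So $E[0]=M_R[0]$,
and $\xi$ extends to an $R$-linear map $\cC(E)[0]\to R$ which kills
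boundaries. The operators $X_I^\pm$ are polynomial in the highest weight,
so they act on $\cC(M_R)$ and on its quotient $\cC(E)$, and they
supercommute with $d_0$ there. Hence the matrix (\ref{gram}), taken over
$R$, factors as
\[
 R^{P_W(\eta)}\longrightarrow H(E)[\eta]\longrightarrow R^{P_W(\eta)} .
\]
The first map sends the basis vectors to the classes of $X^-_{I'}\Omega$.
The second sends the class of a cycle $z$ to $(\xi(X^+_Iz))_I$. By
(\ref{smith}),
\begin{equation}\label{lower}
 \dim H(E)[\eta]\ge NP_W(\eta)-\ord_YD_\eta .
\end{equation}
Comparing (\ref{upper}) and (\ref{lower}), we obtain
$\ord_YD_\eta\ge\ord_Y\Pi_\eta$.

By Steps 1 and 2, $D_\eta/\Pi_\eta$ is a non-zero polynomial of degree
zero. This proves (\ref{key}).

\medskip\noindent
\emph{Step 3: change of variables.}
Let $a=(\al,l)$ and $m=l+\al(x)$. By (\ref{weights}),
\[
 \varphi_{a,n}=\ell^{\,\al}_{n,m}+\al(x)\,\nu .
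\]
For $\al\in\Delta_0$ this is $\cN^{\,\al}_{n,m}$. For $\al=0$ it is
$m\kappa$; by (\ref{count}) these roots contribute $\kappa^{rn_L}$. A root
$\al\in\Delta_>$ is paired with $\al-(\al|\theta)\theta$, which has the
same projection, length, parity and twisting. For given $m$ and $n$ the
product of their factors is
\[
 (\ell^{\,\al}_{n,m})^2-\tfrac14(\al|\theta)^2\nu^2
 =-\kappa\,(\al|\theta)^2\,\cN^{\,\al}_{n,m},
\]
again by (\ref{weights}). These pairs contribute a further
$\kappa^{n_G+n_L}$. After the normalization (\ref{normalization}) the
remaining power of $\kappa$ is $(r-1)n_L$, and
$n_L=\sum_{m,n}P_W(\eta-(0,mn))$ by (\ref{count}). Theorem~\ref{main} is
proved. \qed


\section{Examples}
\label{Examples}

\subsection{$sl(2)$}

Here $\fa$ is spanned by $K$ and modes of $x$ and $e$. With
$z=\ex^{-(0,1)}$ we have $\rk M=\prod_{n\in\NN}(1-z^n)^{-3}$ and
$\rk V=\prod_{n\in\NN}(1-z^n)^{-2}$. So $P_W$ is the classical partition
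function, and (\ref{formula}) is the Kac determinant of the Virasoro
algebra, with factors
\[
 \cN^{\,\theta}_{n,m}=h-\frac{(m\kappa-n)^2-(\kappa-1)^2}{4\kappa}.
\]

\subsection{$osp(1|2)$}

The W-algebra is the $N=1$ superconformal algebra with central charge
$c=\frac{15}2-6\kappa-\frac3{2\kappa}$. Its Ramond sector is the simplest
special case. In the usual normalization $G_0$ acts on the highest weight
vector by a number $g$ with $g^2=h-c/24$. At level one the basis is given
by $L_{-1}$ and $G_{-1}$, and a direct computation yields
\[
 \det\begin{pmatrix}2h&\frac32g\\[2pt] \frac32g&2h+\frac c4\end{pmatrix}
 =4\Big(h-\frac{3(1-\kappa)}{16\kappa}\Big)\Big(h-\frac{3(4\kappa-1)}{16}\Big)
 =4\,\cN^{\,\theta}_{1,1}\,\cN^{\,\theta/2}_{1,1},
\]
in agreement with (\ref{formula}).


\section{Discussion}
\label{Discussion}

Theorem~\ref{main} contains the three formulas of
\cite[Sections 6.1--6.3]{N}. Our $\mu$ is the vector
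$\lambda^\natural+\widetilde\rho^{\,\natural}$ of that paper, and the last
term of (\ref{Gamma}) equals its $2\kappa(h^{\mathrm{ch}}+h^{\mathrm{ne}})$.
We read the formulas there with their evident misprints corrected; in
particular, a factor $\cN^{\,\al}_{n,m}$ and its exponent carry the same
$m$. The paper \cite{KW2} also allows twistings which act non-trivially on
$\fh$. These are not considered in \cite{N} or here.

The proof uses the generators of the W-algebra only through the shape
(\ref{generators}), their closedness and their zero modes on $\Omega$.
Their non-linear operator products do not enter Steps 1--3. We did not
need to know that $H(M)$ is a Verma module, nor that the reduction is
exact. Isotropic roots, halves of even roots, the double roots of
$psl(2|2)$ and the imaginary roots, which give the power of $\kappa$, are
all covered by the single sum over $Z$ in Step 2.

In the untwisted case, and for modules in the category $\mathcal O$,
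Arakawa \cite{A} proves much more than Proposition~\ref{rank}. He also uses
finite generation over the zero modes and highest weight filtrations. Our
proof is short because it filters by submodules of $\fa$ rather than of
$\twg$: by Lemma~\ref{V}, a graded highest weight $\fa$-module is either
$V$ or invisible to the reduction. The principle that $x$ and $e$ behave as
free fields once $e$ is invertible underlies inverse hamiltonian reduction
\cite{Se,Ad}. It has been used to compute reductions of $sl(2)$ modules in
\cite{ACGY,FFR}. A different connection between the no-ghost theorem and
the Virasoro determinant was found by Thorn \cite{T}.


\appendix

\section{Normal ordering and the affine determinant}

\subsection{Zero modes}
\label{AppZero}

Normal ordered products are those of the vertex algebra. Let
$A(z)=\sum_{l\in s+\ZZ}A_{(l)}z^{-l-1}$ act on a twisted module. Suppose
that a vector is killed by the $A_{(l)}$ with $l\ge s$, and by those modes
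of $A'$ which multiply the $A_{(l)}$ with $l<s$ in the zero mode of the
product. By the twisted Borcherds identity (see \cite[Section~1]{KW2}), on
this vector
\begin{equation}\label{NO}
 \NO{AA'}_0=-\sum_{j\ge1}\binom sj\,(A_{(j-1)}A')_0 .
\end{equation}

For any choice of $y$ this gives
$\NO{u_\al u^\al}_0=-s_\al(\lambda|\al)-\binom{s_\al}2k$ on $\ket{\hl}$.
Sum over $\al$, use $s_{-\al}=1-s_\al$ and add the Cartan part. The result
is
\begin{equation}\label{S0}
 2S_0\ket{\hl}=\big((\lambda|\lambda+2\rho_s)+k\sigma_s\big)\ket{\hl}.
\end{equation}

Now take $y=y_1$. For $w\in\fh^\natural$ the remaining fields are
\cite{KW1}
\begin{align*}
 J^{\{w\}}&=w+\sum_{\al\in\Delta_{1/2}}\sg\al(w)
   \big(\NO{c_\al b^\al}-\tfrac12\NO{\psi_\al\psi^\al}\big),\\
 L^{\mathrm{ch}}&=\sum_{\al\in\Delta_>}\sg
   \big(\al(x)\,\partial\NO{c_\al b^\al}-\NO{c_\al\,\partial b^\al}\big),\\
 L^{\mathrm{ne}}&=\frac12\sum_{\al\in\Delta_{1/2}}\sg\NO{\psi_\al\,\partial\psi^\al}.
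\end{align*}
By (\ref{NO}), the zero modes of $\NO{c_\al b^\al}$ and
$\NO{\psi_\al\psi^\al}$ act on $\ket0$ by $-s_\al$, and those of
$\NO{c_\al\partial b^\al}$ and $\NO{\psi_\al\partial\psi^\al}$ act by
$-\binom{s_\al}2$. The only exception is $\psi_{\theta/2}$ in the special
case. It does not occur in $J^{\{w\}}$, and the eigenvalue of
$\NO{\psi_{\theta/2}\partial\psi^{\theta/2}}_0$ has the extra term
$-\frac12\psi_{\theta/2,0}\psi_0^{\theta/2}=-\frac14$.

In $L_0^{\mathrm{ne}}$ the terms linear in $s_\al$ cancel, because dual
superfermions have opposite values of $s$. For the exceptional field
$s=\frac12$, and its linear term is cancelled by the extra term. Since
$s_\theta=0$, the vacuum eigenvalues of $L_0^{\mathrm{ch}}$ and
$L_0^{\mathrm{ne}}$ are $\frac12\Sigma_s$ and $-\frac14\Sigma_s$, where
$\Sigma_s=\sum_{\al\in\Delta_{1/2}}\sg s_\al^2$. Therefore
\begin{align*}
 \Lambda&=\lambda^\natural-\frac12\sum_{\al\in\Delta_{1/2}}\sg s_\al\al^\natural,\\
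 2\kappa h&=(\lambda|\lambda+2\rho_s-2\kappa x)+k\sigma_s+\tfrac12\kappa\Sigma_s .
\end{align*}
By (\ref{s}), $\rho_s=\widetilde\rho+\sum\sg\varkappa_\al\al$. So the first
line is the first formula of (\ref{weights}). Completing the square in the
second line gives
\begin{equation}\label{constant}
\begin{aligned}
 2\kappa h={}&(\mu|\mu)+\tfrac12\nu^2-\tfrac12\kappa\Sigma_s-\tfrac12\kappa^2\\
 &+\kappa\big[(\rho_s|\theta)+\sigma_s+\Sigma_s\big]
 -\big[(\rho_s|\rho_s)+h^\vee\sigma_s\big].
\end{aligned}
\end{equation}
This is the second formula of (\ref{weights}), provided that $s_\al$ may be
replaced by $\e_\al$ inside both square brackets. A root
$\al\in\Delta_{1/2}$ contributes $\frac12\sg$ to the first bracket,
whatever $s_\al$ is, and $s_\al=\e_\al$ for the other $\al\in\Delta_+$. The
second bracket is treated in Appendix~\ref{AppChange}.

\subsection{The affine determinant}
\label{AppAffine}

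We recall the argument of \cite{KK} for (\ref{affine}), with arbitrary $y$.
For $\gamma\in Q_+$ put
$\varphi_\gamma=(\hl+\hr|\gamma)-\frac12(\gamma|\gamma)$, so that
$\varphi_{na}=n\varphi_{a,n}$. The Sugawara relation
$[S_0,ut^l]=-\kappa l\,ut^l$ and (\ref{S0}) show that a graded subquotient
of $M(\hl)$ can have a highest weight vector of degree $\gamma'$ only if
$\varphi_{\gamma'}(\hl)=0$. This has two consequences. First,
${\det}^{\mathrm{aff}}_\gamma$ is a product of factors $\varphi_{\gamma'}$
with $\gamma'\ne0$. Second, by triangularity
(cf.\ \cite[\S\S9.7, 9.8]{K2}), the graded dimension of every such
subquotient is a locally finite integer combination of the functions
$\gamma\mapsto P(\gamma-\gamma')$ with $\varphi_{\gamma'}(\hl)=0$.

Take a generic point of a hyperplane $\varphi_{\gamma'}=0$. The order of
${\det}^{\mathrm{aff}}_\gamma$ along the hyperplane is
$\sum_{i\ge1}\dim M^i_\gamma$, where $M^i$ is the Jantzen filtration
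\cite{J} for a transversal line. Hence there are integers $m(\gamma')$,
independent of $\gamma$, such that
\[
 {\det}^{\mathrm{aff}}_\gamma\doteq
 \prod_{\gamma'\ne0}\varphi_{\gamma'}^{\;m(\gamma')P(\gamma-\gamma')}.
\]
By Lemma~\ref{scaling} and the count used in (\ref{count}), the leading
term of this polynomial is proportional to
$\prod_{a,n}(\hl|a)^{q(a,n)P(\gamma-na)}$. Compare the multiplicities of
each linear form in the two expressions for the leading term. Since the
series $\sum P(\gamma)\ex^{-\gamma}$ is invertible, we get
$m(\gamma')=\sum_{na=\gamma'}q(a,n)$. This is (\ref{affine}).

Suppose that a positive root $a$ is not a sum of two or more positive
roots. Then ${\det}^{\mathrm{aff}}_a$ is proportional to a power of
$(\hl|a)$, so (\ref{affine}) implies
\begin{equation}\label{simple}
 2(\hr|a)=(a|a).
\end{equation}

\subsection{Change of positive roots}
\label{AppChange}

The choice $y_0=\delta x+\delta^2h_\circ$ gives $s_\al=\e_\al$ for
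$\al\in\Delta_+$; these are the positive roots used in \cite{N}. So the
proof of (\ref{weights}) is complete once we know that
$(\rho_s|\rho_s)+h^\vee\sigma_s$ does not depend on $y$. This is the affine
form of the familiar invariance of the length of the Weyl vector.

Move $y$ so that it crosses the walls $l+\al(y)=0$ one at a time. The
positive roots which change sign at a wall are multiples of the shortest of
them, $a$. Just before the crossing, $a$ has the least value of $l+\al(y)$
among all positive roots, so (\ref{simple}) holds for it.

Let $\gamma$ be the sum of the positive roots which change sign, odd roots
being taken with a minus sign. If $(a|a)\ne0$, these roots are either one
even root $a$, or an odd root $a$ and the even root $2a$. In both cases
$\gamma=a$. If $(a|a)=0$, then $\gamma$ is a multiple of $a$. So
(\ref{simple}) gives $2(\hr|\gamma)=(\gamma|\gamma)$ in all cases.

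When the root $(\al,s_\al)$ becomes negative, $s_\al$ increases by one. The
summands in (\ref{rho}) are invariant under $\al\to-\al$. Hence $\rho_s$
decreases by $\sg\al$ and $\sigma_s$ decreases by $2\sg s_\al$. The total
change of $(\rho_s|\rho_s)+h^\vee\sigma_s$ at the wall is thus
$(\gamma|\gamma)-2(\hr|\gamma)=0$.


\begin{thebibliography}{99}

\bibitem{Ad} D.~Adamovi\'c, Realizations of simple affine vertex algebras
and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$,
Commun. Math. Phys. 366 (2019) 1025.

\bibitem{ACGY} D.~Adamovi\'c, T.~Creutzig, N.~Genra and J.~Yang, The vertex
algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$, Commun. Math. Phys. 383
(2021) 1207.

\bibitem{A} T.~Arakawa, Representation theory of superconformal algebras
and the Kac--Roan--Wakimoto conjecture, Duke Math. J. 130 (2005) 435,
arXiv:math-ph/0405015.

\bibitem{FFR} J.~Fasquel, E.~Fursman and D.~Ridout, Reduction and
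inverse-reduction functors I: standard
$\mathsf V^{\mathsf k}(\mathfrak{sl}_2)$-modules, arXiv:2605.19708.

\bibitem{GT} P.~Goddard and C.~B.~Thorn, Compatibility of the dual Pomeron
with unitarity and the absence of ghosts in the dual resonance model, Phys.
Lett. B 40 (1972) 235.

\bibitem{GK} M.~Gorelik and V.~G.~Kac, On simplicity of vacuum modules,
Adv. Math. 211 (2007) 621, arXiv:math-ph/0606002.

\bibitem{J} J.~C.~Jantzen, Kontravariante Formen auf induzierten
Darstellungen halbeinfacher Lie-Algebren, Math. Ann. 226 (1977) 53.

\bibitem{K1} V.~G.~Kac, Contravariant form for infinite-dimensional Lie
algebras and superalgebras, Lecture Notes in Phys. 94 (1979) 441.

\bibitem{K2} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

\bibitem{KK} V.~G.~Kac and D.~A.~Kazhdan, Structure of representations with
highest weight of infinite-dimensional Lie algebras, Adv. Math. 34 (1979)
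97.

\bibitem{KMP1} V.~G.~Kac, P.~M\"oseneder Frajria and P.~Papi, Unitarity of
minimal $W$-algebras and their representations II: Ramond sector,
arXiv:2405.19090.

\bibitem{KMP2} V.~G.~Kac, P.~M\"oseneder Frajria and P.~Papi, Spectral flow
and application to unitarity of representations of minimal $W$-algebras,
arXiv:2508.06873.

\bibitem{KRW} V.~G.~Kac, S.-S.~Roan and M.~Wakimoto, Quantum reduction for
affine superalgebras, Commun. Math. Phys. 241 (2003) 307,
arXiv:math-ph/0302015.

\bibitem{KW1} V.~G.~Kac and M.~Wakimoto, Quantum reduction and
representation theory of superconformal algebras, Adv. Math. 185 (2004)
400, arXiv:math-ph/0304011.

\bibitem{KW2} V.~G.~Kac and M.~Wakimoto, Quantum reduction in the twisted
case, Progr. Math. 237 (2005) 89, arXiv:math-ph/0404049.

\bibitem{KO} M.~Kato and K.~Ogawa, Covariant quantization of string based
on BRS invariance, Nucl. Phys. B 212 (1983) 443.

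\bibitem{N} B.~Noyvert, Ramond sector of superconformal algebras via
quantum reduction, arXiv:math-ph/0408061.

\bibitem{Se} A.~M.~Semikhatov, Inverting the Hamiltonian reduction in
string theory, arXiv:hep-th/9410109.

\bibitem{Sh} N.~N.~Shapovalov, On a bilinear form on the universal
enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl.
6 (1972) 307.

\bibitem{T} C.~B.~Thorn, Computing the Kac determinant using dual model
techniques and more about the no-ghost theorem, Nucl. Phys. B 248 (1984)
551.

\end{thebibliography}

\end{document}
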